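# Transmission Capacity of Ad Hoc Networks with Optimal Beamforming

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hunter, Andrews and Weber found the optimal contention density of a Poisson ad hoc network for antenna techniques whose signal gain is independent of the interference. This paper removes that restriction and optimizes over all transmit and receive beamformers, which may depend on every position and channel in the network. With $M_t$ transmit antennas, $M_r$ receive antennas and outage constraint $\epsilon$, it is shown that: (1) for general fading, the optimal density is asymptotic to $(\epsilon/Q)^{1/(M_t+M_r-1)}$ as $\epsilon\to0$, with an exact integral formula for $Q$; (2) spatial multiplexing does not improve this exponent; and (3) in Rayleigh fading with $\epsilon$ fixed, the optimal density is $\Theta(M_t+M_r)$. For small $\epsilon$ the constant in (3) is found within a factor of two, and exactly in the limits of low and of high path loss.

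## I. Introduction

Transmission capacity has usually been evaluated for one multiple-antenna technique at a time. Such results rank the known techniques, but they do not say how dense a network the antennas could support at best. Answering that requires a bound valid for every technique, together with a technique that meets the bound.

The difficulty is that the links are coupled. The best beam at a transmitter depends on the combiners of nearby receivers, which depend on further transmitters, and so on across the plane. This paper solves the coupled problem in the small outage regime and determines its order of growth for large arrays.

### A. Background and Related Work

Transmission capacity was introduced in [2]. Theorem 1 of Hunter, Andrews and Weber [1] treats signal gains that have an exponential-polynomial distribution and are independent of the interference. The resulting density is linear in $\epsilon$, and for maximal ratio combining it grows as $M_r^{2/\alpha}$, where $\alpha$ is the path loss exponent. General scalar fading is covered in [3].

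Interference-aware receivers do better. Zero forcing gives densities of order $\epsilon^{1/M_r}$ [4], and partial zero forcing and MMSE combining give linear growth in $M_r$ [5], [6]. The exact MMSE outage probability in Rayleigh fading is in [7], and [8] shows that additional open-loop streams worsen its exponent. For $M_t\le M_r$, the asymptotic analysis of eigen-beamforming with an MMSE receiver in [9] gives a normalized density of $M_r^{1-2/\alpha}(\sqrt{M_t}+\sqrt{M_r})^{4/\alpha}$. Transmit nulling gives linear growth in $M_t$ [10]. Vaze and Heath [11] optimize within a family of schemes, and they describe the general problem of using the antennas optimally as unsolved.

Single-stream interference alignment is generically feasible for up to $M_t+M_r-1$ links [12], [13]. Its outage probability has been studied when the point process itself supplies fixed clusters [14], [15]. For the Poisson network we know of no earlier scheme with an exponent below $1/\max\{M_t,M_r\}$, and of no converse covering all beamformers.

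### B. Contributions

Let $\lambda_\epsilon$ be the largest density that any choice of beamformers can support, and let $\Lambda_\epsilon$ be its normalized value, defined in Section II. The results are:

1. Small outage, general fading: $\lambda_\epsilon\sim(\epsilon/Q)^{1/(M_t+M_r-1)}$.
2. Small outage, spatial multiplexing allowed: $\lambda_\epsilon=\Theta(\epsilon^{1/(M_t+M_r-1)})$.
3. Large arrays, Rayleigh fading: up to factors $1+o(1)$,
$$M_t+M_r\le\Lambda_\epsilon\le\big(\sqrt{M_r}+\sqrt{M_t/(1-\epsilon)}\big)^2.$$

For $4\times4$ links the optimal exponent is thus $1/7$, compared with $1$ in [1] and $1/4$ in [4], [7]. The lower bound in item 3 is proved in a sharper form, which for square arrays exceeds the value from [9] at every $\alpha$.

Section II gives the model and the main theorem. Section III applies the theorem to receive combining and spatial multiplexing. Section IV treats large arrays, and Section V concludes. The longer proofs are in the appendices.

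## II. The Network Model and the Small Outage Regime

### A. The Model

Transmitters $X_i$ form a Poisson process of intensity $\lambda$ in $\mathbb R^2$. Receiver $Y_i$ lies at distance $R$ from $X_i$ in an independent uniform direction. As in [1], all transmitters use the same power and thermal noise is neglected.

The channel from transmitter $j$ to receiver $i$ is $|X_j-Y_i|^{-\alpha/2}H_{ij}$, with $\alpha>2$ and $H_{ij}\in\mathbb C^{M_r\times M_t}$. The matrices are independent of each other and of the positions. Direct channels $H_{ii}$ are distributed as $H_d$, and cross channels as $H_c$. For a target signal-to-interference ratio $\beta$, write
$$\delta=2/\alpha,\qquad n=M_t+M_r,\qquad D=n-1,\qquad \ell(x)=\beta R^\alpha|x|^{-\alpha},\qquad \ell_{ij}=\ell(X_j-Y_i).$$

Link $i$ uses a unit beamformer $v_i$ and a unit combiner $u_i$. With $z_{ij}=u_i^*H_{ij}v_j$, the link succeeds if
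$$|z_{ii}|^2>\sum_{j\ne i}\ell_{ij}|z_{ij}|^2.\tag{1}$$

A *strategy* is any measurable, translation-invariant, possibly randomized rule that chooses all these vectors from all positions and channels. Let $P_{\rm out}(\lambda)$ be the infimum over strategies of the outage probability of the typical link. It is nondecreasing, because a strategy can simulate additional links. The optimal contention density is
$$\lambda_\epsilon=\sup\{\lambda:P_{\rm out}(\lambda)\le\epsilon\},$$
and the transmission capacity is $(1-\epsilon)\lambda_\epsilon$ times the link rate.

The normalized density is $\Lambda=\lambda C_\alpha\beta^\delta R^2$, where $C_\alpha=\pi\Gamma(1+\delta)\Gamma(1-\delta)$. Integration over $\mathbb R^2$ gives, for $\chi>0$,
$$\lambda\!\int\!\frac{\chi\ell}{1+\chi\ell}=\Lambda\chi^\delta,\qquad \lambda\!\int\!\frac{\ell}{(1+\chi\ell)^2}=\delta\Lambda\chi^{\delta-1},\qquad \lambda\!\int\!\Big(\frac{\chi\ell}{1+\chi\ell}\Big)^2=(1-\delta)\Lambda\chi^\delta.\tag{2}$$

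The fading is assumed to satisfy two conditions.

- **(F1)** $E\|H_c\|^{2\delta}<\infty$, and no nonzero complex polynomial in the matrix entries vanishes on the support of $H_c$.
- **(F2)** The support of $H_d$ contains $0$. For some $B\ge1$, the orthogonal projection of $H_d$ onto every nonzero complex subspace has a density bounded by $B$.

These hold for Rayleigh and Ricean fading with any nonsingular covariance, and for independent Nakagami-$m$ entries with $m\ge1$ and uniform phases.

### B. The Optimal Contention Density

For a finite set $S$ of links, let $N(S)$ be the smallest possible number of links in outage when only $S$ is present. Take $S$ to consist of $n$ links with transmitters at $0,x_2,\dots,x_n$, with random directions and channels as above, and define
$$Q=\frac1{n!}\int_{(\mathbb R^2)^D}E[N(S)]\,dx_2\cdots dx_n.\tag{3}$$

**Theorem 1.** *Assume (F1) and (F2). For all $M_t,M_r\ge1$, $\alpha>2$ and $\beta,R>0$, we have $0<Q<\infty$ and*
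$$P_{\rm out}(\lambda)\sim Q\lambda^{M_t+M_r-1}\quad(\lambda\to0),\qquad\qquad \lambda_\epsilon\sim\Big(\frac\epsilon Q\Big)^{\frac1{M_t+M_r-1}}\quad(\epsilon\to0).$$
*Moreover $P_{\rm out}(\lambda)\le C\Lambda^D$ at every density, where $C$ does not depend on $\lambda$, $\beta$ or $R$.*

*Proof:* See Appendix A.

To leading order, then, the unavoidable outages come from groups of exactly $M_t+M_r$ links, one more than can be aligned. Transmit and receive antennas contribute equally to the exponent.

Aligning smaller groups is not by itself enough to reach this exponent, since an aligned signal may fade and be overcome by distant interferers. The strategy in the proof therefore prepares $D$ alignment solutions for each link, on nested clusters, and these solutions use orthogonal components of the direct channel.

## III. Transmission Capacity of Receive Combining and Spatial Multiplexing Networks

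With a single transmit antenna the integral (3) can be evaluated.

**Proposition 1.** *Let $M_t=1$, so that $D=M_r$. Let $h$ be a copy of $H_d$, and let $G$ be an independent $D\times D$ matrix whose columns are independent copies of $H_c$. If $G$ is almost surely invertible, then*
$$Q=\frac{(\pi\Gamma(1+\delta)\beta^\delta R^2)^D}{D!\,\Gamma(1+D\delta)}\;E\prod_{j=1}^D|(G^{-1}h)_j|^{-2\delta}.$$

*Proof:* Each receiver can be optimized separately, and the $n$ links contribute equally to (3). Put $a=G^{-1}h$. By Cauchy–Schwarz, a receiver at the origin with interferers at $x_1,\dots,x_D$ cannot succeed exactly when $\sum_j|a_j|^2/\ell(x_j)\le1$. The substitution $t_j=(|a_j|^2/\ell(x_j))^\delta$ has Jacobian $\pi\beta^\delta R^2|a_j|^{-2\delta}$ in each coordinate. The region $\{t\ge0:\sum_jt_j^{1/\delta}\le1\}$ has volume $\Gamma(1+\delta)^D/\Gamma(1+D\delta)$. ∎

The scalar gains $S_0,S_i$ of [1], given uniform phases, correspond to $D=1$. Then $Q=\pi\beta^\delta R^2E[S_i^\delta]E[S_0^{-\delta}]$, which is the density formula of [1, Theorem 1] in the moment form of [3]. In Rayleigh fading the proposition gives $P_{\rm out}\sim\Lambda^D/D!$, in agreement with [7].

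Next let transmitter $j$ use a circular Gaussian input with any covariance $\Sigma_j$ of trace one, again chosen with global knowledge. A link now succeeds if its mutual information, with interference treated as noise, exceeds $\log(1+\beta)$.

**Proposition 2.** *Under (F1) and (F2), the optimal contention density over all such strategies is $\Theta(\epsilon^{1/D})$.*

*Proof:* Beamforming is a special case, which gives the lower bound. If link $i$ succeeds, one of its at most $M_r$ eigenmodes has signal-to-interference ratio above $\beta'=(1+\beta)^{1/M_r}-1$. Let $u_i$ be the unit combiner of that mode, and let $v_j$ be a top eigenvector of $\Sigma_j$. Since $\Sigma_j\succeq v_jv_j^*/M_t$,
$$\|H_{ii}\|^2>\frac{\beta'}{\beta M_t}\sum_{j\ne i}\ell_{ij}|z_{ij}|^2.$$
The converse in Step 2 of Appendix A, including the positivity of its constant, applies unchanged with this condition in place of (1). ∎

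## IV. Transmission Capacity with Large Arrays

In this section all channel entries are independent $\mathcal{CN}(0,1)$. Put $M=\max\{M_t,M_r\}$, $U=(\sqrt{M_t}+\sqrt{M_r})^2$ and
$$L=\max_{0\le x\le n-M}\,(n-x)\left(1+\sqrt{\frac{x}{\max\{M,\delta(n-x)\}}}\right)^{2\delta}.\tag{4}$$
The two endpoints give $L\ge n\ge U/2$ and $L\ge M^{1-\delta}U^\delta$.

**Theorem 2.** *Fix $\alpha>2$, $\beta$, $R$ and $\epsilon\in(0,1)$. As $M_t+M_r\to\infty$ in any manner,*
$$(1-o(1))\,L\;\le\;\Lambda_\epsilon\;\le\;(1+o(1))\Big(\sqrt{M_r}+\sqrt{\tfrac{M_t}{1-\epsilon}}\Big)^2.$$

*Proof:* See Appendices C and D, which rely on Appendix B.

For example, take $M\times M$ links, $\alpha=4$ and small $\epsilon$. The scheme of [9] reaches $2M$. The theorem shows that $2.63M$ is achievable (take $x=0.3M$), and that no strategy exceeds $4M/(1-\epsilon)$.

The bounds meet in several limits.

**Proposition 3.** *(a) If $M_t=o(M_r)$, then $\Lambda_\epsilon\sim M_r$.*

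*(b) $L\ge4^{\delta-1}U$.*

*(c) $\limsup_{\alpha\to\infty}\limsup_{n\to\infty}\Lambda_\epsilon/n\le1/(1-\epsilon)$.*

*Proof:* Part (a) follows from Theorem 2, and (b) from $M\ge U/4$.

For (c), let $\Lambda=\kappa n$ with $\kappa(1-\epsilon)>1$, and choose $a<1$ with $\kappa_1=a^6\kappa(1-\epsilon)>1$. Put $\theta=a^{\alpha/2}$, and call a pair $i\ne j$ *close* if $\ell_{ij}\ge\theta^{-2}$. A receiver has on average $a^2\kappa n\pi/C_\alpha$ close transmitters. This lies in $[a^3\kappa n,\kappa n]$ for large $\alpha$.

Consider the $K$ links whose transmitters lie in a large fixed box. With probability tending to one as $n\to\infty$:

- they form at most $2\kappa nK$ close pairs;
- all but an arbitrarily small fraction of their receivers have at least $a^4\kappa n$ close transmitters in the box;
- all of them have $\|H_{ii}\|^2\le3n$.

Suppose $P_{\rm out}\le\epsilon$. Then, with probability bounded away from zero, some choice of vectors makes at least $a(1-\epsilon)K$ of these links succeed. Hence some set of receivers has at least $\kappa_1nK$ close pairs, and over those pairs $\sum|z_{ij}|^2\le3nK\theta^2$.

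The array of all close $z_{ij}$ is bilinear in $((\bar u_i),(v_j))$. A union bound over products of $1/4$-nets shows that, with probability tending to one, its Euclidean norm is at most $C\sqrt{nK}$ whenever all the vectors have norm at most one. Rounding each vector to a $\theta$-net therefore leaves the preceding sum at most $C'nK\theta^2$. Here $C$ and $C'$ depend only on $\kappa$.

For fixed net points and a fixed set of receivers, the sum consists of at least $\kappa_1nK$ independent unit exponentials. For small $\theta$ it is this small with probability at most $(eC'\theta^2)^{\kappa_1nK}$. There are at most $2^K(3/\theta)^{2nK}$ choices. Since $\kappa_1>1$, the union bound tends to zero when $\alpha$ is large, a contradiction. ∎

For small $\epsilon$, the large-array value of $\Lambda_\epsilon$ therefore approaches the array gain $U$ as $\alpha\downarrow2$, and the antenna count $M_t+M_r$ as $\alpha\to\infty$. Neither expression is correct for all $\alpha$, and the lower bound $L$ is exact at both ends.

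## V. Conclusion

The small outage contention density, optimized over all beamformers, was determined for general fading, including its leading constant. For large arrays in Rayleigh fading it was shown to be linear in the total number of antennas.

The exact large-array constant for comparable $M_t,M_r$ and intermediate $\alpha$ is not determined here. The strategies assume perfect channel knowledge and coordination, so they are best read as benchmarks. Power control, scheduling, symbol extensions and the decoding of interference lie outside the model.

## Appendix A: Proof of Theorem 1

### Step 1: Alignment

The following is the known single-stream feasibility count [12], [13], in the form needed here.

**Lemma 1.** *(a) Let $K\le a+b-1$. For $i\le K$, let $\mathcal U_i$ and $\mathcal V_i$ be receive and transmit subspaces of dimensions $a$ and $b$. For all cross channels there are unit vectors $u_i\in\mathcal U_i$, $v_i\in\mathcal V_i$ with $u_i^*H_{ij}v_j=0$ for all $i\ne j$.*

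*(b) For $n$ links and unrestricted unit vectors, with positive probability there is no such solution.*

*Proof:* (a) The equations are bilinear in $(\bar u_i,v_j)$ on a product of projective spaces. By the multihomogeneous Bézout theorem, they have a common zero if $\prod_{i\ne j}(s_i+t_j)$ contains a monomial of degree less than $a$ in every $s_i$ and less than $b$ in every $t_j$. Such a monomial arises by choosing $s_i$ when $(j-i)\bmod K\le a-1$, and $t_j$ otherwise.

(b) Up to scaling, the vectors have $n(n-2)$ complex parameters. For fixed vectors the equations are $n(n-1)$ independent linear conditions on the channels. So the channel tuples admitting a solution lie in a proper algebraic subset. By (F1), the support of the tuple is not contained in that closed set. ∎

### Step 2: Clumps and the converse

Take independent auxiliary variables $\xi_{ij}$, uniform on $(0,1)$, and set
$$W_{ij}=\ell_{ij}(\xi_{ij}+\|H_{ij}\|^2)+\ell_{ji}(\xi_{ji}+\|H_{ji}\|^2),\qquad w_{ij}=\frac{W_{ij}}{1+W_{ij}}.$$
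Let $\mu=\int E[w_{ij}]\,dX_j$, which does not depend on the position or direction of link $i$. By (2),
$$\lambda\mu\le2\Lambda\,E(1+\|H_c\|^2)^\delta<\infty.\tag{5}$$
For a finite set $A$ of links let $\partial A=\sum_{i\in A,\,j\notin A}w_{ij}$. This is almost surely finite.

Fix $\eta\in(0,1]$. A *clump* is a connected component with exactly $n$ vertices of the graph whose edges are the pairs with $w_{ij}>\eta$. Suppose each clump $S$ is charged a translation-invariant amount $\phi(S)\ge0$. By the Mecke formula, the mean charge per link is
$$\frac{\lambda^D}{n!}\int E\big[\phi(S)\,1\{S\text{ is a clump}\}\big]\,dx_2\cdots dx_n,\tag{6}$$
where $S$ is added to an independent copy of the network.

For fixed $S$ we have $E\,\partial S\le n\lambda\mu$. So as $\lambda\to0$, the indicator in (6) converges in probability to $1\{S\text{ is connected}\}$. Summing over spanning trees gives
$$\int P(S\text{ is connected})\,dx_2\cdots dx_n\le n^{n-2}(\mu/\eta)^D,$$
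so dominated convergence applies for bounded $\phi$.

Under every strategy a clump contains at least $N(S)$ outages. Take $\phi=N$, let $\lambda\to0$, and then let $\eta\to0$. This gives
$$\liminf_{\lambda\to0}\lambda^{-D}P_{\rm out}(\lambda)\ge Q.\tag{7}$$

By Lemma 1(b) and compactness, with positive probability $\min_{u,v}\sum_{i\ne j\in S}\ell_{ij}|z_{ij}|^2>0$. By (F2), with positive conditional probability $\sum_i\|H_{ii}\|^2$ is smaller than this minimum, and then $N(S)\ge1$. Hence $Q>0$.

### Step 3: Nested clusters

For $1\le k\le D$ put $\kappa_k(i)=\inf\{\partial A:i\in A,\ |A|\le k\}$.

**Lemma 2.** *The links outside clumps have translation-invariant partitions into classes $A_k(i)$, $1\le k\le D$, such that*
$$A_1(i)\subseteq\dots\subseteq A_D(i),\qquad |A_k(i)|\le k,\qquad \partial A_k(i)\le2D^4\kappa_k(i).$$

*Proof:* The infimum is attained. Indeed, a minimizing sequence has a subsequence $A\cup A'_m$ in which $A$ is fixed and $A'_m$ eventually avoids every finite set. The weight between $A$ and $A'_m$ tends to zero, so $\partial A\le\liminf\partial(A\cup A'_m)$. The minimizer $B_k(i)$ is almost surely unique, since given the positions the weights are independent and atomless.

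Let $P_k(i)=\{j:B_k(j)=B_k(i)\}$, a subset of $B_k(i)$. If $j\in B_k(i)\setminus P_k(i)$, then $\partial B_k(j)<\partial B_k(i)$, so $B_k(j)$ contains no member of $P_k(i)$. A pair leaving $P_k(i)$ thus crosses the boundary of $B_k(i)$ or of one of these at most $k-1$ sets $B_k(j)$. Therefore $\partial P_k(i)\le k\kappa_k(i)$.

The classes $\tilde A_k(i)=\bigcap_{l=k}^DP_l(i)$ are nested, and
$$\partial\tilde A_k(i)\le\sum_{l\ge k}l\kappa_l(i)\le D^2\kappa_k(i).$$
Obtain $A_k(i)$ by deleting the clump members from $\tilde A_k(i)$. If anything is deleted, then $\tilde A_k(i)$ meets a clump without containing it, so $\partial\tilde A_k(i)>\eta$. The deletion creates at most $D^2$ boundary pairs, each of weight at most $\eta$. Hence $\partial A_k(i)\le(1+D^2)\,\partial\tilde A_k(i)$. ∎

### Step 4: The strategy outside clumps

Construct candidate vectors for $k=D,D-1,\dots,1$ without looking at the direct channels. At level $k$ each link has receive and transmit subspaces of dimensions $a_k,b_k$ with $a_k+b_k=k+1$, starting from the full spaces.

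In each level-$k$ class, choose measurably an aligned solution $(u_i^k,v_i^k)$ by Lemma 1(a). To pass to the next level, restrict each receive subspace to the orthogonal complement of $u_i^k$ if $a_k>1$. Otherwise restrict each transmit subspace to the orthogonal complement of $v_i^k$.

For each $i$, the matrices $u_i^k(v_i^k)^*$ are orthonormal. So the gains $g_i^k=(u_i^k)^*H_{ii}v_i^k$ are orthonormal coordinates of $H_{ii}$.

Call a level-$k$ class $A$ *good* if $|g_i^k|^2>\sum_{j\notin A}W_{ij}$ for all $i\in A$. Each link uses the candidate of the highest level at which its class is good, or fixed vectors if there is no such level. By nesting, all members of that class choose the same level. They all succeed, whatever the other links do.

Condition on everything except the direct channels, and write $A_k=A_k(0)$. If $\partial A_k\le1/2$, then $W_{ij}\le2w_{ij}$ on the boundary of $A_k$. So if link $0$ fails, every such level contains some $i_k\in A_k$ with $|g_{i_k}^k|^2\le2\,\partial A_k$. There are at most $D!$ choices of the $i_k$. By (F2) and the independence of the direct channels, the conditional failure probability is at most
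$$D!\,B^D\prod_{k=1}^D2\pi\,\partial A_k\;\le\;C_0\prod_{k=1}^D\kappa_k(0),\qquad C_0=D!\,(4\pi BD^4)^D.\tag{8}$$
The levels with $\partial A_k>1/2$ may be included in the product because their factors exceed one.

### Step 5: Averaging

A *growth sequence* consists of distinct links $j_0=0,j_1,\dots,j_D$ and indices $p_k<k$ for $1\le k\le D$. Its weight is $\prod_kw_{j_{p_k}j_k}$. Summing the $k$th factor over $(j_k,p_k)$ gives $\partial\{j_0,\dots,j_{k-1}\}\ge\kappa_k(0)$. So the total weight of all growth sequences is at least $\prod_k\kappa_k(0)$.

By the Mecke formula, integrating $j_D$ first, the expected total weight is $D!(\lambda\mu)^D$. For $\eta=1$ there are no clumps, so (8) gives
$$P_{\rm out}(\lambda)\le C_0D!\,(\lambda\mu)^D.$$
With (5) and (7), this proves the uniform bound and $Q<\infty$.

Now let $\eta<1$, and suppose $0$ is not in a clump. Then every growth sequence either contains an edge of weight at most $\eta$, or has a vertex joined to a further link by an edge of weight greater than $\eta$. Put $\mu_\eta=\int E[w_{ij};\,w_{ij}\le\eta]\,dX_j$. The same calculation gives
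$$P(0\text{ fails and is not in a clump})\le C_0D!\,\lambda^D\big(D\mu^{D-1}\mu_\eta+n\lambda\mu^{D+1}/\eta\big).\tag{9}$$

Finally, let each clump $S$ minimize its number of outages on the assumption that member $i$ receives outside interference $\sum_{j\notin S}W_{ij}$. The actual interference is no larger. As $\lambda\to0$ these sums tend to zero in probability. Since (1) is strict, the minimum equals $N(S)$ with probability tending to one. By (6), clumps contribute at most $(Q+o(1))\lambda^D$.

Adding (9), we obtain $\limsup_{\lambda\to0}\lambda^{-D}P_{\rm out}\le Q+O(\mu_\eta)$, and $\mu_\eta\to0$ as $\eta\to0$. Together with (7), this proves $P_{\rm out}\sim Q\lambda^D$. Monotonicity gives the formula for $\lambda_\epsilon$. ∎

## Appendix B: A Comparison Inequality for Complex Channels

A *standard Gaussian* vector or matrix has independent $\mathcal{CN}(0,1)$ entries. A 1-Lipschitz function $f$ of one satisfies $P(f-Ef\ge r)\le e^{-r^2}$ and $\operatorname{Var}f\le1/2$. For Gaussian concentration, nets, and the inequalities of Bernstein and Dudley, see [16]. A function is *phase invariant* if $f(e^{i\theta}z)=f(z)$ for all real $\theta$.

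Lemmas 4 and 5 are complex counterparts of real bounds going back to Gordon [17]; compare the Wasserstein bound of Montanari and Zhou [18]. In the complex case an extra term appears, involving the imaginary part of an inner product. Lemma 3 removes it.

The idea that a small perturbation forces overlaps to be symmetric is due to Panchenko [19]. The direct proof below uses the standard Ghirlanda–Guerra perturbation and the argument behind Talagrand's positivity principle [20].

**Lemma 3.** *For every $\eta>0$ there is $s<\infty$ with the following property. Every finite set $V$ of unit vectors, in any $\mathbb C^m$, carries a centered random function $h$ with $Ee^{h(v)}\le e^{s^2}$ such that, for every probability measure $\nu$ on $V$,*
$$E\langle|\operatorname{Im}q_{12}|\rangle\le\eta.$$
*Here $\langle\cdot\rangle$ averages over independent samples $v^1,v^2,\dots$ from the measure proportional to $e^h\nu$, and $q_{kl}=(v^l)^*v^k$.*

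*Proof:* List the monomials in $\operatorname{Re}q$ and $|q|^2$ as $c_1,c_2,\dots$. Each is a positive semidefinite kernel with unit diagonal. Let $h_p$ be independent centered real Gaussian processes with these covariances. Put $s_p=2^{-p}s$ and $h=\sum_ps_px_ph_p$, with the $x_p$ independent and uniform on $[1,2]$. Then $Ee^{h(v)}\le e^{s^2}$. Below, $E$ is conditional on $x=(x_p)$.

*Approximate identities.* Consider $\phi=\log\sum_v\nu(v)e^{h(v)}$ as a function of $x_p\in[0,3]$. It is convex, and $E|\phi-E\phi|\le2s$. Gaussian integration by parts gives
$$E\phi'=s_pE\langle h_p\rangle=s_p^2x_p\big(1-E\langle c_p(q_{12})\rangle\big)\in[0,6s_p^2].$$
Integrating $E\phi''$ therefore gives $\int_1^2E\langle(h_p-\langle h_p\rangle)^2\rangle\,dx_p\le6$. Comparing $\phi'$ with difference quotients of step $y\le1$ gives
$$\int_1^2E|\phi'-E\phi'|\,dx_p\le12ys_p^2+6s/y.$$
Take $y=s^{-1/2}$. Then $e_p=s_p^{-1}E\langle|h_p-E\langle h_p\rangle|\rangle$ has mean at most $C_ps^{-1/2}$ over $x$, uniformly in $V$ and $\nu$.

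For a function $|F|\le1$ of $v^1,\dots,v^k$, integration by parts in $E\langle Fh_p(v^1)\rangle-E\langle F\rangle E\langle h_p\rangle$ yields
$$\Big|kE\langle Fc_p(q_{1,k+1})\rangle-E\langle F\rangle E\langle c_p(q_{12})\rangle-\sum_{l=2}^kE\langle Fc_p(q_{1l})\rangle\Big|\le e_p.\tag{10}$$

*Passing to a limit.* Suppose the lemma fails along a sequence $s\to\infty$. By Markov's inequality, we can choose $x$ along the sequence so that $E\langle|\operatorname{Im}q_{12}|\rangle\ge\eta/2$ and every $e_p\to0$. Pass to a limit in law of the array $(q_{kl})$. The limit is exchangeable, Hermitian and positive semidefinite.

Put $r_{kl}=(\operatorname{Re}q_{kl},|\operatorname{Im}q_{kl}|)$. By (10) and polynomial approximation, the conditional law of $r_{1,k+1}$ given the first $k\times k$ block is
$$\frac1k\,\mathrm{Law}(r_{12})+\frac1k\sum_{l=2}^k\delta_{r_{1l}}.$$

Choose $(a,b)$ in the support of $r_{12}$ with $b>0$. Let $O$ be a neighborhood of it, and let $\varpi=P(r_{12}\in O)>0$. Let $\mathcal E_k$ be the event that $r_{ll'}\in O$ for all $l<l'\le k$. For each $l\le k$,
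$$P(\mathcal E_k,\ r_{l,k+1}\notin O)=(1-\varpi)P(\mathcal E_k)/k.$$
Hence $P(\mathcal E_{k+1})\ge\varpi P(\mathcal E_k)>0$.

*The contradiction.* Shrinking $O$ produces, for every $k$, a positive semidefinite $k\times k$ matrix $(1-a)I+a\mathbf 1\mathbf 1^T+i\Omega$. Here $\Omega$ is real and antisymmetric, with off-diagonal entries $\pm b$.

Let $\Pi$ project onto $\mathbf 1^\perp$, and put $\Omega'=\Pi\Omega\Pi$. Then $i\Omega'\succeq-2I$, and the spectrum of $i\Omega'$ is symmetric, so $\|\Omega'\|_F^2\le4k$. On the other hand, $\Omega'$ has the same triangle sums $\Omega_{jl}+\Omega_{ll'}+\Omega_{l'j}$ as $\Omega$, and each has modulus at least $b$. Averaging over triangles gives $\|\Omega'\|_F^2\ge k(k-1)b^2/9$. This is impossible for large $k$. ∎

**Lemma 4.** *There are finite numbers $\sigma_m=(1+o(1))\sqrt m$ such that, for every $J$ and every phase invariant 1-Lipschitz $f:\mathbb C^J\to\mathbb R$,*
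$$E\max_{|v|=1}f(Gv)\le Ef(\zeta)+\sigma_m,$$
*where $G\in\mathbb C^{J\times m}$ and $\zeta\in\mathbb C^J$ are standard Gaussian.*

*Proof:* By smoothing, assume that $f$ has bounded second derivatives.

We first reduce to a net by Schechtman's argument [21]. Given unit vectors $v,v'$, rotate the phase of $v'$ so that $v'^*v\ge0$. This does not change $f(Gv')$ and does not increase $|v-v'|$. Now $G(v+v')$ and $G(v-v')$ are independent. Given the first, $f(Gv)-f(Gv')$ is an odd 1-Lipschitz function of the second. So $f(Gv)$ has subgaussian increments.

Let $V$ be a $\theta$-net of the unit sphere with $|V|\le(3/\theta)^{2m}$. By Dudley's inequality, restricting the maximum to $V$ loses at most $C\sqrt m\int_0^\theta\sqrt{\log(3/t)}\,dt$ in expectation.

Take $h$ from Lemma 3 and a standard Gaussian $g\in\mathbb C^m$, with $h,g,G,\zeta$ independent. For $b>0$ define
$$z_t(v)=\sqrt t\,Gv+\sqrt{1-t}\,\zeta,$$
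$$\varphi(t)=\frac1bE\log\sum_{v\in V}\exp\Big(bf(z_t(v))+b\sqrt{1-t}\,\operatorname{Re}g^*v+h(v)\Big).$$
Identify real gradients with vectors in $\mathbb C^J$, and put $p=\nabla f(z_t(v^1))^*\nabla f(z_t(v^2))$, so that $|p|\le1$. Gaussian integration by parts gives
$$\varphi'(t)=-\frac b4E\big\langle\operatorname{Re}[(1-q_{12})(1-p)]\big\rangle\le\frac b4E\langle|\operatorname{Im}q_{12}|\rangle\le\frac{b\eta}4.$$
No Hessian term occurs, because the law of each $z_t(v)$ does not depend on $t$. The last step is Lemma 3, applied conditionally on $G,\zeta,g$.

At the endpoints,
$$\varphi(1)\ge E\max_Vf(Gv),\qquad \varphi(0)\le Ef(\zeta)+\sqrt m+(\log|V|+s^2)/b.$$
Take $b=\sqrt{m/\eta}$. Let $m\to\infty$, then $\eta\to0$, then $\theta\to0$. All the errors are uniform in $J$ and $f$. ∎

**Lemma 5.** *If $F$ is bounded, upper semicontinuous and phase invariant, and $\tau>0$, then*
$$E\max_{|v|=1}F(Gv)\le E\sup_y\big[F(\zeta+y)-\tau|y|^2\big]+\tau(\sigma_m+2)^2.$$

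*Proof:* For $p\in(0,1)$, let $t(p)$ be the largest $t$ with $P(\max_vF(Gv)\ge t)\ge p$. Let $d$ be the distance to the closed set $\{F\ge t(p)\}$.

The function $\min_vd(Gv)$ is 1-Lipschitz in $G$ and vanishes with probability at least $p$. Its mean is therefore at most $\sqrt{\log(1/p)}$. By Lemma 4 for $-d$, and concentration, with probability at least $p$ we have
$$d(\zeta)\le r(p):=\sigma_m+\sqrt{\log\tfrac1p}+\sqrt{\log\tfrac1{1-p}}.$$
So the corresponding quantile of the supremum in the lemma is at least $t(p)-\tau r(p)^2$. Integrate over $p$, using $\|r\|_{L^2}\le\sigma_m+2$. ∎

## Appendix C: Proof of the Upper Bound in Theorem 2

Condition on the positions. Let $S$ be the set of the $K$ links whose transmitters lie in a box. For $i\in S$ define
$$\mathcal C_i=\Big\{z\in\mathbb C^S:|z_i|^2\ge\sum_{j\ne i}\ell_{ij}|z_j|^2\Big\},\qquad \Lambda_i=\sum_{j\in S\setminus\{i\}}\frac{\ell_{ij}}{1+\ell_{ij}}.$$
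For an array $y=(y_{ij})$ of vectors in $\mathbb C^{M_r}$, put
$$d_i(y)=\min_{|u|=1}\operatorname{dist}\big((u^*y_{ij})_j,\mathcal C_i\big),\qquad F(y)=\#\{i:d_i(y)=0\}.$$
Under any strategy, at most $\max_vF((H_{ij}v_j))$ links of $S$ succeed.

*The transmitters.* The function $F$ is bounded, upper semicontinuous and phase invariant in each column. These properties survive maximization over the other columns. So Lemma 5, with $\tau=\rho^{-2}$, can be applied to one column at a time. With $\zeta$ a standard Gaussian array, this gives
$$E\max_vF\le E\sup_y\big[F(\zeta+y)-\rho^{-2}|y|^2\big]+\frac{K(\sigma_{M_t}+2)^2}{\rho^2}.$$
Making $d_i$ vanish requires moving row $i$ by at least $d_i(\zeta)$. Hence
$$E\max_vF\le\sum_iP(d_i(\zeta)<\rho)+\frac{K(\sigma_{M_t}+2)^2}{\rho^2}.\tag{11}$$

*The receivers.* Let $\xi\in\mathbb C^S$ be standard Gaussian, and let $\xi'$ be $\xi$ with coordinate $i$ set to zero. For $z\in\mathcal C_i$,
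$$|z-\xi'|^2\ge\sum_{j\ne i}\big(\ell_{ij}|z_j|^2+|z_j-\xi_j|^2\big)\ge\sum_{j\ne i}\frac{\ell_{ij}}{1+\ell_{ij}}|\xi_j|^2.$$
The variance bound and $E|\xi_i|\le1$ now give $E\operatorname{dist}(\xi,\mathcal C_i)\ge\sqrt{\Lambda_i}-2$. By Lemma 4 and concentration,
$$P\big(d_i(\zeta)<\sqrt{\Lambda_i}-2-\sigma_{M_r}-r\big)\le e^{-r^2}.$$

*The positions.* As the box grows, $\Lambda_i$ for a typical link converges in law to the sum over the whole plane. By (2), that sum has mean $\Lambda$ and variance at most $\Lambda$. By Chebyshev's inequality, its square root is at most $\sqrt\Lambda-r$ with probability at most $r^{-2}$.

Put $\rho=\sqrt\Lambda-\sigma_{M_r}-2-2r$. If $\rho>0$, average (11), divide by $EK$ and let the box grow. The result is
$$1-P_{\rm out}(\lambda)\le\frac2{r^2}+\frac{(\sigma_{M_t}+2)^2}{\rho^2}.$$
Take $r=n^{1/4}$. Whatever the sign of $\rho$, the condition $P_{\rm out}\le\epsilon$ implies
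$$\sqrt\Lambda\le\sqrt{M_r}+\sqrt{M_t/(1-\epsilon)}+o(\sqrt n).\qquad∎$$

## Appendix D: Proof of the Lower Bound in Theorem 2

The nodes choose their vectors in a fixed order. Each cross channel is *handled* by the later of its two nodes, which attenuates it. Orderings of this kind are used for exact nulling in [22]. Here the attenuation is partial, and a geometric ordering divides the work between transmitters and receivers.

### Step 1: The filter of one node

**Lemma 6.** *Fix $\gamma,C>0$. Let $m\le n$ and $J\le Cn$, and let $g_1,\dots,g_J\in\mathbb C^m$ be independent standard Gaussians. Let $t_j\ge0$ and $c_j=1/(1+t_j)$, and suppose*
$$b:=m-\sum_j(1-c_j)^2\ge\gamma n.$$
*Put $\rho=m-\sum_j(1-c_j)$ and $T=(\sum_jt_jg_jg_j^*+\rho I)^{-1}$. Then, uniformly and with probability $1-o(1/n)$,*
$$0\prec T\preceq O(1/n)I,\qquad \operatorname{tr}T\sim1,\qquad \operatorname{tr}T^2\sim1/b,\qquad |Tg_j|^2\sim c_j^2/b\ \text{ for all }j.\tag{12}$$

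We call $\sum_j(1-c_j)^2$ the *load* of the node and $b$ its *slack*. The inverse exists almost surely, although $\rho$ may be negative.

*Proof:* The function
$$\psi(s)=\sum_j\frac{st_j}{1+st_j}+\rho s-m$$
is concave on $s\ge0$, with $\psi(1)=0$, $\psi'(1)=b$ and $|\psi''|\le2J/s^2$. So there are constants $s_0\in(1,2]$ and $\gamma'>0$ with $\psi(s_0)\ge3\gamma'n$.

Suppose the set $\{z:\sum_jt_j|z_j|^2+\rho\le\gamma'n\}$ is nonempty, and let $d$ be the distance to it. Using $s_0$ as a Lagrange multiplier,
$$d(\zeta)^2\ge\sum_j\frac{s_0t_j}{1+s_0t_j}|\zeta_j|^2+s_0(\rho-\gamma'n).$$
Thus $Ed(\zeta)^2\ge m+\gamma'n$. By Lemma 4 and concentration, with probability $1-e^{-\Omega(n)}$ no unit vector $u$ has $(g_j^*u)_j$ in this set. That conclusion is trivial if the set is empty. Hence $0\prec T\preceq(\gamma'n)^{-1}I$. The same argument applies to each matrix $T_j$ obtained by omitting term $j$ and keeping $\rho$.

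The rest is the usual leave-one-out calculation [23]. Put $s=\operatorname{tr}T=O(1)$ and $s_j=g_j^*T_jg_j$, so that $Tg_j=T_jg_j/(1+t_js_j)$. Since $T_j-T$ has rank one and $T_j$ is independent of $g_j$, Bernstein's inequality gives, with the required probability and for all $j$,
$$s_j=s+O(n^{-1/3}),\qquad g_j^*T_j^2g_j=\operatorname{tr}T^2+O(n^{-4/3}).$$

Taking the trace of $TT^{-1}$ gives $m=\sum_jt_js_j/(1+t_js_j)+\rho s$. So $\psi(s')\ge-o(n)$ for some $s'=s+o(1)$. As $\psi(s')\le b(s'-1)$, we get $s\ge1-o(1)$, and then $\psi(s)=o(n)$. Also $\operatorname{tr}T^2\ge s^2/m$, so $|Tg_j|^2\sim\operatorname{tr}T^2/(1+t_js)^2$.

Taking the trace of $T^2T^{-1}$ gives $s=(\psi'(s)+o(n))\operatorname{tr}T^2$, so $\psi'(s)\ge cn$ for some $c>0$. Concavity gives $s-1\le\psi(s)/\psi'(s)=o(1)$. Therefore $s\to1$ and $\psi'(s)\sim b$, which proves (12). ∎

A node with filter $T$ will use the vector $T\xi/|T\xi|$, where its *seed* $\xi$ is standard Gaussian and independent of its $g_j$. With probability $1-o(1/n)$,
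$$\xi^*T\xi\sim1,\qquad |T\xi|^2\sim1/b.\tag{13}$$
Since $\sum_jt_j|g_j^*T\xi|^2=\xi^*(T-\rho T^2)\xi$, it follows that
$$\sum_jt_j\frac{|g_j^*T\xi|^2}{|T\xi|^2}=b-\rho+o(n)=\sum_jt_jc_j^2+o(n).\tag{14}$$

### Step 2: The signal of one link

By passing to subsequences, we may assume that $\min\{M_t,M_r\}/n$ either is bounded below or tends to zero. Assume the former until the last paragraph.

**Lemma 7.** *Let $T_r,T_t$ be given filters satisfying (12) with slacks $b_r,b_t$, let $H$ be standard Gaussian, and fix an integer $k\ge1$. Seeds, each standard Gaussian, can be constructed from $H$, the filters and auxiliary randomness so that the resulting vectors satisfy, in probability,*
$$|u^*Hv|\ge(1-1/k)\big(\sqrt{b_r}+\sqrt{b_t}\big)-o(\sqrt n).\tag{15}$$

*Proof:* We use a Lanczos-type iteration. Start with an auxiliary standard Gaussian $f_1$. For $a=1,\dots,k$:

1. Orthonormalize $T_tf_a$ against $v_1,\dots,v_{a-1}$ to get $v_a$.
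2. Let $h_a$ be $Hv_a$ with its component in the span of $u_1,\dots,u_{a-1}$ replaced by a fresh standard Gaussian on that span.
3. Orthonormalize $T_rh_a$ against $u_1,\dots,u_{a-1}$ to get $u_a$.
4. Let $f_{a+1}$ be $H^*u_a$ with its component in the span of $v_1,\dots,v_a$ replaced in the same way.

Each step reveals a part of $H$ orthogonal to all parts revealed before. So $f_1,h_1,f_2,\dots$ are independent standard Gaussians, for any invertible filters.

By (12), $u_a=\sqrt{b_r}\,T_rh_a+o(1)$ and $v_a=\sqrt{b_t}\,T_tf_a+o(1)$ in norm. Therefore
$$u_a^*Hv_{a'}=\begin{cases}u_a^*h_{a'}=\sqrt{b_r}\,1\{a'=a\}+o(\sqrt n),&a'\le a,\\ f_{a+1}^*v_{a'}=\sqrt{b_t}\,1\{a'=a+1\}+o(\sqrt n),&a'>a.\end{cases}$$
Use the seeds $k^{-1/2}\sum_{a\le k}h_a$ and $k^{-1/2}\sum_{a\le k}f_a$. Then $u=k^{-1/2}\sum u_a+o(1)$ and $v=k^{-1/2}\sum v_a+o(1)$. Since $\|H\|=O(\sqrt n)$, (15) follows. ∎

Lemma 7 applies when both ends of a link act together. If the transmitter acts first, it runs the same construction with $T_r$ replaced by $I/M_r$, whose slack is $M_r$. This gives
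$$|Hv|\ge(1-1/k)\big(\sqrt{M_r}+\sqrt{b_t}\big)-o(\sqrt n).$$
By unitary invariance, the direction of $Hv$ is uniform given $T_t$. The receiver later takes a seed with this direction and with the length of an independent standard Gaussian. By (13),
$$|u^*Hv|\ge(1-1/k)\sqrt{b_r}\big(1+\sqrt{b_t/M_r}\big)-o(\sqrt n).\tag{16}$$
If the receiver acts first, exchange $r$ and $t$.

### Step 3: The required slacks

Let $x$ attain the maximum in (4), and put
$$y=\delta(n-x),\qquad \chi=\Big(1+\sqrt{x/\max\{M,y\}}\Big)^{-2}\in[\tfrac14,1],\qquad A=n-x-y.$$
Then
$$A=(1-\delta)L\chi^\delta,\qquad y/\chi=\delta L\chi^{\delta-1},\qquad \sqrt{y/\chi}=\sqrt y+\sqrt{x\min\{1,y/M\}}.\tag{17}$$

For $e\in\{r,t\}$ let $p_e=\min\{\max\{x,y\},M_e\}$. Let $p'_r=x+y-p_t$ and $p'_t=x+y-p_r$. Since $p_r+p_t\ge x+y$,
$$\min\{x,y\}\le p'_e\le p_e\le M_e.$$

Call a link *admissible* in either of two cases:

- Its ends act at different times. The later end $e$ has slack at least $p_e$, and the earlier end $\bar e$ has slack at least $p'_{\bar e}$.
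- Its ends act together, with $b_r\ge p'_r$, $b_t\ge p'_t$ and $b_r+b_t\ge x+y$.

An admissible link has, in probability,
$$|z_{ii}|^2\ge(1-1/k)^2\,y/\chi-o(n).\tag{18}$$
In the second case this follows from (15) and (17), since concavity gives $\sqrt{b_r}+\sqrt{b_t}\ge\sqrt x+\sqrt y$. In the first case use (16). If $\max\{x,y\}\le M_e$, its main term is at least $\sqrt y+\sqrt{xy/M_e}$. Otherwise $x\le M_e<y$, and its main term is at least $\sqrt{M_e}+\sqrt{x+y-M_e}\ge\sqrt x+\sqrt y$.

### Step 4: The ordering

Fix a small $\gamma>0$. Let $\lambda_1$ be the density with normalized value $L$, and take $\lambda=(1-\gamma)^3\lambda_1$. A node handling the pair $(i,j)$ uses $t=\chi\ell_{ij}$. The pair then contributes $\omega(X_j-Y_i)$ to its load, where $\omega=(\chi\ell/(1+\chi\ell))^2$.

Divide the plane into square cells of side $\Delta$, indexed by $\mathbb Z^2$. Let $\bar\omega(a)\le1$ be the supremum of $\omega$ over differences of points whose cells differ by $a$. Put $\nu=(1-\gamma)\lambda_1\Delta^2$. By (2) and (17), $\lambda_1\int\omega=A$. So for small $\Delta$, independent of $n$,
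$$\nu\Big(1+\sum_a\bar\omega(a)\Big)\le A.\tag{19}$$

Group the cells into large square boxes, and shift the whole grid uniformly at random. Each box is treated separately, and a link belongs to the box of its transmitter.

A link has *type* $d$ if its receiver's cell is its transmitter's cell plus $d$. Finitely many types have positive probability $\pi_d$. The links with a given transmitter cell and type form a *class*. The transmitters and the receivers of a class form two *partner blocks*. With probability tending to one, every class of type $d$ in the box has at most $(1-\gamma)\nu\pi_d$ links.

Let $\mathcal S$ be a set of blocks. The *nominal load* of a block in cell $a$ is $\nu\sum\pi_{d'}\bar\omega(a'-a)$. The sum runs over the blocks of the opposite kind in $\mathcal S$, with cell $a'$ and type $d'$. The *nominal slack* is $M_e$ minus the nominal load.

**Lemma 8.** *Every nonempty finite $\mathcal S$ allows one of the following deletions:*

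*(a) a block of nominal slack at least $p_e$;*

*(b) a block of nominal slack at least $p'_e$ whose partner is not in $\mathcal S$;*

*(c) two partners whose nominal slacks are at least $p'_r$ and $p'_t$ and sum to at least $x+y$.*

*Proof:* For each type $d$, take the lexicographically last receiver block and the lexicographically last transmitter block of that type in $\mathcal S$, where they exist. Call their cells $a^r_d,a^t_d$ and their nominal loads $l_r(d),l_t(d)$. Let $m_0$, $m_r$ and $m_t$ be the total probabilities of the types that have both kinds of block, only receiver blocks, and only transmitter blocks.

Consider the differences "transmitter cell minus receiver cell". Those contributed by type $d'$ to $l_r(d)$ are at most $a^t_{d'}-a^r_d$ in lexicographic order. Those contributed by type $d$ to $l_t(d')$ are at least $a^t_{d'}-a^r_d$. So at most one difference is counted twice, and (19) gives
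$$\begin{aligned}\sum_d\pi_dl_r(d)+\sum_d\pi_dl_t(d)&\le A(m_0+m_r)(m_0+m_t)\le Am_0+Am_rm_t\\&\le Am_0+(M_r-p'_r)m_r+(M_t-p'_t)m_t.\end{aligned}\tag{20}$$
The last step uses $p'_r+p'_t\le x+y$.

Suppose no deletion is possible. By (b), a type with blocks of kind $e$ only has $l_e(d)>M_e-p'_e$.

Now take a type with both kinds, and suppose $l_r(d)+l_t(d)\le A$. Its two last blocks then have slacks summing to at least $x+y$. Since (a) fails for each, their slacks exceed $p'_r$ and $p'_t$. If they are partners, (c) applies. Otherwise the one from the later class has no partner in $\mathcal S$, and (b) applies.

So every such type has $l_r(d)+l_t(d)>A$. Summing over types contradicts (20). ∎

Delete all blocks of the box by Lemma 8, and let them act in the reverse order. For a deletion of kind (c), the links of the class act one at a time, each with both ends together.

On the event bounding the class sizes, actual loads are at most $1-\gamma$ times the nominal loads at deletion. So every link is admissible, and every slack is at least $\gamma M_e$. Off that event the box uses fixed vectors.

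### Step 5: The interference

Condition on the positions. A receiver handling $(i,j)$ uses $g=H_{ij}v_j$, and a transmitter handling it uses $g=H_{ij}^*u_i$. At that moment $H_{ij}$ has not yet been used. So all these vectors are independent standard Gaussians, independent of the direct channels and the auxiliary randomness.

The two vectors of a link depend only on the $g$'s handled by that link, its direct channel and its own auxiliary randomness. Each seed is standard Gaussian given the $g$'s. There are $O(n)$ nodes in the box, so (12)–(14) hold for all of them with probability tending to one.

Fix a receiver $i$, and write $c_{ij}=1/(1+\chi\ell_{ij})$. By (14), the pairs it handles contribute $\sum\ell_{ij}c_{ij}^2+o(n)$ to the right side of (1). For a pair handled by transmitter $j$, (12) and (13) give
$$|z_{ij}|^2=(1+o(1))\,c_{ij}^2E_{ij},\qquad E_{ij}=\frac{|g^*T\xi|^2}{|Tg|^2}.$$
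The $E_{ij}$ are unit exponentials, independent over $j$. The weights $\ell_{ij}c_{ij}^2$ are at most one. By Chebyshev's inequality, these pairs also contribute $\sum\ell_{ij}c_{ij}^2+o(n)$.

Over the whole plane, $\sum_j\ell_{ij}c_{ij}^2$ has variance $O(n)$. By (2) and (17), its mean is $(1-\gamma)^3y/\chi$. Take $k\ge1/\gamma$ in (18). Since $y\ge\delta n/2$, the signal of the typical link exceeds the interference from its own box by at least $cn$, with probability tending to one. The constant $c>0$ does not depend on the box size.

Channels between boxes are never used, so $E|z_{ij}|^2=1$ for them. A receiver at distance at least $r$ from the other boxes receives mean interference $O(nr^{2-\alpha})$ from them. Choose $r$ large, and then the box much larger than $r$. By Markov's inequality, the limiting outage probability is below $\epsilon$. Thus $\Lambda_\epsilon\ge(1-\gamma)^3L$ for large $n$, and $\gamma$ is arbitrary.

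Finally suppose $\min\{M_t,M_r\}=o(n)$, so that $L\sim M$. Take $\chi=1$ and $\Lambda=(1-\gamma)M$. Give the smaller arrays fixed vectors. Let the larger arrays handle all pairs in the box, with seeds $H_{ii}v_i$ or $H_{ii}^*u_i$. By (2) and Poisson concentration, all slacks are at least $\delta\Lambda+\gamma M-o(n)$, and by (13) so are the signals. The interference calculation above applies, and gives at most $\delta\Lambda+o(n)$ from the box. The conclusion follows in the same way. ∎
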